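\documentclass{article}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\df}{def}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PA}{\mathscr{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Subfactor planar algebras of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
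\maketitle

\begin{abstract}
We describe the irreducible subfactor planar algebras of bounded rank, with no assumption on their index, generators or relations. Apart from one piece of bounded index and one piece with a bounded number of 2-boxes, they come from permutation groups with bounded point stabilizers. If there is no non-trivial biprojection and the 2-box space is large, then the rank is $r$ exactly when the planar algebra comes from an affine primitive group with point stabilizer of order $r$. The key step is a finiteness theorem: if the dimension of the 2-box space is comparable to the index, then removing two pieces of bounded index leaves a finite depth subfactor whose global index is comparable to its index.
\end{abstract}

\section{Introduction}
Jones showed in \cite{Jon83} that the index of a subfactor of type II$_1$ belongs to
$$\{4\cos^2(\pi/k):k\geq3\}\cup[4,\infty].$$
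Ordering subfactors by their index has led to a classification of standard invariants up to index $21/4$ \cite{AMP}.

Bisch and Jones proposed to order them instead by the dimensions of the first box spaces of the planar algebra $\PA$. Those generated by a 2-box with $\dim\PA_3\leq14$ were found in \cite{BJ00,BJ03,BJL}. Liu classified exchange relation planar algebras with $\dim\PA_2=4$ \cite{Liu16}, and Lu and Liu treated commutative 2-box spaces of dimension $5$ \cite{LL}. In all these results $\dim\PA_2$ is a fixed small number.

In \cite{Liu16}, Liu also introduced a measure of complexity which leaves $\dim\PA_2$ free. The \emph{rank} is the largest number of paths of length 2 between two depth 2 vertices, possibly equal, of the principal graph. It bounds the number of terms in the coproduct of two minimal projections. We take the maximum over both the principal graph and the dual graph, and we do not ask that $\PA$ be generated by 2-boxes. Liu observed that rank one characterizes group planar algebras. The dihedral planar algebras $\PA^{\mathbb Z_2\subset\mathbb Z_p\rtimes\mathbb Z_2}$ of his paper have rank two. Here $\PA^{H\subset G}$ is the planar algebra of $\mathcal R\rtimes H\subset\mathcal R\rtimes G$.

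We show that in every rank, a large 2-box space is accounted for by a group. All subfactors below are irreducible and of finite index.

\begin{theorem}\label{main1}
For every $r$ there is a constant $C$ such that every subfactor $\cN\subset\cM$ of rank at most $r$ has intermediate subfactors $\cN\subset\cP\subset\cQ\subset\cM$ with the following properties:

(1) $[\cP:\cN]\leq C$;

(2) the planar algebra of $\cP\subset\cQ$ is $\PA^{H\subset G}$, for finite groups $H\subset G$ with $|H|\leq C$;

(3) the 2-box space of $\cQ\subset\cM$ has dimension at most $C$.
\end{theorem}

The index in (3) cannot be bounded, since Temperley-Lieb planar algebras have rank at most two. For maximal subfactors we obtain an exact list.

\begin{theorem}\label{main2}
For every $r$ there is a constant $n_r$ with the following property. Suppose $\PA$ has no non-trivial biprojection and $\dim\PA_2\geq n_r$. Then $\PA$ has rank $r$ if and only if
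$$\PA\cong\PA^{H\subset V\rtimes H},$$
where $H$ is a group of order $r$ and $V$ is a faithful irreducible $\mathbb F_pH$-module for some prime $p$.
\end{theorem}

Neither theorem assumes finite depth. It is deduced from our third result, which makes no reference to the rank. One always has $\dim\PA_2\leq[\cM:\cN]$. Equality holds exactly for depth 2 subfactors, that is, for crossed products by Kac algebras \cite{Szy}. We describe what happens when equality holds up to an arbitrary constant factor.

\begin{theorem}\label{main3}
For every $K$ there is a constant $C$ such that every subfactor with
$$\dim\PA_2\geq[\cM:\cN]/K$$
has intermediate subfactors $\cN\subset\cP\subset\cQ\subset\cM$ for which $[\cP:\cN]\leq C$, $[\cM:\cQ]\leq C$, and $\cP\subset\cQ$ has finite depth and global index at most $C[\cQ:\cP]$. Conversely, these conditions imply $\dim\PA_2\geq[\cM:\cN]/C^3$.
\end{theorem}

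In particular, for maximal subfactors of infinite depth, $\dim\PA_2/[\cM:\cN]$ tends to zero as the index tends to infinity. Both intermediate subfactors are needed, as the free products $TL*\PA^{G}*TL$ show. The constants come from a compactness argument and we do not compute them. Our results say nothing about the range where $\dim\PA_2$ is bounded, so they leave open the Bisch-Jones problem for $\dim\PA_3=15$.

Theorem \ref{main3} is an inverse theorem in the sense of additive combinatorics, with $\dim\PA_2$ in the role of the additive energy. The models for groups are the Balog-Szemer\'edi theorem \cite{BS}, the almost periodicity results of Croot-Sisask, Sanders and Hrushovski \cite{CS,San,Hru}, and the structure theorem of Breuillard, Green and Tao \cite{BGT}. For subfactors, an inverse theorem in the case of equality was proved by Jiang, Liu and Wu \cite{JLW}. We rely throughout on the Schur product theorem and the description of biprojections in \cite{Liu16}.

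In section \ref{pre}, we fix notation. In section \ref{bip}, we correct approximate biprojections to exact ones, by an averaging argument of the kind used by Johnson \cite{Joh}. In section \ref{per}, we find almost periods. Random sampling is replaced there by the braiding of the Drinfeld center, in the spirit of the amenability theorem of Longo and Roberts \cite{LR}. In section \ref{fus}, we construct a fusion subcategory, and then a grading. The latter step is modelled on theorems of Schur and of P.~M.~Neumann \cite{Neu} for groups, and uses a rigidity property close to that of \cite{IK}. In section \ref{cla}, we prove the three theorems.

\section{Preliminaries}\label{pre}
\subsection{Notations}
Every irreducible subfactor planar algebra comes from a subfactor $\cN\subset\cM$ \cite{Pop}. Put
$$X={}_{\cN}L^2(\cM)_{\cM},\qquad \delta=d(X)=[\cM:\cN]^{1/2},\qquad A=X\bar X.$$
Tensor products of bimodules are written by juxtaposition, $U\subset E$ means that $U$ is a summand of $E$, and $N_{UV}^W$ denotes fusion multiplicities. The spherical trace is $\Tr$, the normalized trace is $\tr$, and $\|x\|_2^2=\Tr(x^*x)$. As all dimensions are at least one, $\|x\|\leq\|x\|_2$. A simple bimodule of dimension less than $\sqrt2$ is invertible \cite{Jon83}.

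The algebras $\PA_{2,+}=\End(A)$ and $\PA_{2,-}=\End(\bar XX)$ have the same dimension $n$. Write $A=\bigoplus m_UU$ with $U$ simple. Then $m_U\leq d(U)$, $n=\sum m_U^2$ and $\delta^2=\sum m_Ud(U)$. The number of length 2 paths between two depth 2 vertices $U,V$ is $\dim\Hom(UX,VX)$. So if the rank is at most $r$, then for all simple $U,V\subset A$,
\begin{equation}\label{rank}
m_U^2\leq r,\qquad \sum_Wm_WN_{UV}^W\leq r .
\end{equation}
The same holds for $\bar XX$.

For a set $S$ of simple bimodules, put $|S|=\sum_{U\in S}d(U)^2$. For a fusion category this is the global dimension, and the global index of $\cN\subset\cM$ is that of the category generated by $A$. A product of sets means the set of simple summands of the products of their elements. For simple $V$ we have
\begin{equation}\label{weight}
|S|\leq|SV|\leq d(V)^2|S|,
\end{equation}
and similarly for $VS$. For the first inequality, multiply $\sum_{U\in S}d(U)N_{UV}^W\leq d(V)d(W)$ by $d(W)/d(V)$ and sum over $W\in SV$.

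For a bimodule $E$, define a probability measure on simple bimodules by
$$\lambda_E(U)=\dim\Hom(U,E)\,d(U)/d(E).$$
Since $m_U\leq d(U)$, we have $|S|\geq\delta^2\lambda_A(S)$. The word \emph{bounded} always means bounded in terms of the parameters in the statement being proved.

\subsection{Coproducts and biprojections}
Let $\mu:AA\to A$ be $\delta^{1/2}$ times the cap on the two middle strings. It is associative, $\mu\mu^*=\delta^2$, and $\mu^*\mu=(\mu\otimes1)(1\otimes\mu^*)$. We define the coproduct by $x*y=\mu(x\otimes y)\mu^*$, which is $\delta$ times that of \cite{Liu16}. It preserves positivity. Writing $x'$ for the contragredient, irreducibility and isotopy give
$$x*1=1*x=\Tr(x)1,\qquad \Tr((x*y)z)=\Tr(x(z*y'))=\Tr(y(x'*z)).$$
Hence, for morphisms with target $A$,
\begin{equation}\label{mult}
\|\mu(y\otimes1)\|=\|\mu(1\otimes y)\|=\|y\|_2,\qquad
\langle\mu(x_1\otimes y_1),\mu(x_2\otimes y_2)\rangle=\langle x_1,x_2\rangle\langle y_1,y_2\rangle,
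\end{equation}
where the inner products are given by $\Tr$. In particular, if $U,V\subset A$, then some summand of $UV$ lies in $A$.

Let $\hat x\in\PA_{2,-}$ be $\delta^{-1}$ times the one click rotation of $x\in\PA_{2,+}$. Up to the order of the factors,
$$\widehat{xy}=\hat x*\hat y,\qquad \widehat{x*y}=\delta^2\hat x\hat y,\qquad \Tr(\hat x^*\hat x)=\tr(x^*x).$$
The property $x=x^*=x'$ holds for $x$ if and only if it holds for $\hat x$. We use the following facts from \cite[Section 4]{Liu16}.
\begin{itemize}
\item If $x\geq0$, then $\|\hat x\|=\tr x$. Dually, if $\hat x\geq0$, then $\|x\|=\Tr\hat x$.
\item A non-zero projection $p$ is a biprojection if and only if its \emph{defect} $\df(p)=\Tr((p*p)(1-p))^{1/2}$ vanishes. Then $\hat p/\tr p$ is also a biprojection.
\item The biprojection generated by $x\geq0$ is the support of $\sum_{j=1}^kx^{*j}$ for large $k$.
\end{itemize}
Biprojections correspond to intermediate subfactors \cite{Bis}, or equivalently to factorizations $X=X_1X_2$. The range of the biprojection is $X_1\bar X_1$. If $\cF$ is a tensor subcategory, then the $\cF$-part of $A$ is the range of a biprojection.

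\subsection{The fusion algebra and half-braidings}
Tensoring $\cN\subset\cM$ with $\bigotimes_{k\geq1}(\cN\otimes\cM)$ keeps the standard invariant and makes the two factors isomorphic. So, when convenient, we may regard $X$ as a simple object of a single rigid C*-tensor category $\cC$.

The fusion algebra of $\cC$ has a trace $\tau$ for which $\Irr\cC$ is an orthonormal basis. We write $\|\cdot\|_2$ for its $\ell^2$-norm and $\|\cdot\|$ for the operator norm on $\ell^2(\Irr\cC)$, so that $\|U\|\leq d(U)$. The \emph{density} of an element $f$ is defined by $f=\sum_Yf(Y)d(Y)Y$.

We recall some results of Neshveyev and Yamashita \cite{NY}. The ind-objects $Z$ with a unitary half-braiding $c_U:UZ\to ZU$ form a unitarily braided tensor category. For $\xi\in\Hom(1,Z)$, put
$$v_U^\xi=c_U(1\otimes\xi):U\to ZU.$$
The fusion algebra acts on $\Hom(1,Z)$ by $U\xi=(\id\otimes\Tr_U)(v_U^\xi)$. For a suitable half-braiding on $Z=\bigoplus_YY\bar Y$, this action is the left regular representation.

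For simple $U$, the endomorphism $(\xi^*\otimes1)v_U^\xi$ is the scalar $\varphi_\xi(U)=\langle U\xi,\xi\rangle/d(U)$. Put
$$\ell_\xi(U)=\|v_U^\xi-\xi\otimes1\|=(2\|\xi\|^2-2\,\mathrm{Re}\,\varphi_\xi(U))^{1/2}.$$
Then, for simple objects,
\begin{equation}\label{cont}
V'\subset UV\quad\Longrightarrow\quad|\varphi_\xi(V')-\varphi_\xi(V)|\leq\ell_\xi(U)\|\xi\| .
\end{equation}
Indeed, $((\xi^*\otimes1)c_U\otimes1)(1\otimes v_V^\xi)$ acts on $V'$ as $\varphi_\xi(V')$. Replacing $(\xi^*\otimes1)c_U$ by $1\otimes\xi^*$ turns it into $\varphi_\xi(V)$, with the stated error.

In the regular representation, $\ell_f(U)=\|\Delta_U^{1/2}f\|_2$, where $\Delta_U=2-(U+\bar U)/d(U)$. We also put $\ell'_f(U)=\|f\Delta_U^{1/2}\|_2$. Both are seminorms in $f$ bounded by $2\|f\|_2$, and $\ell_{fg}\leq\|g\|\ell_f$, $\ell'_{gf}\leq\|g\|\ell'_f$. Expanding the square gives
\begin{equation}\label{dir}
\ell'_f(U)^2=\sum_{Y,Y'}d(Y)^2\lambda_{YU}(Y')\,|f(Y)-f(Y')|^2 .
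\end{equation}

\section{Biprojections}\label{bip}
We first correct approximate biprojections of small trace. The estimate does not involve the index.

\begin{lemma}\label{newton}
Suppose $q=q'$ is a non-zero 2-box projection, $t=\Tr q$, and $\eps=\df(q)\leq1/(32t)$. Then there is a biprojection of trace $t$ within $3\eps$ of $q$ in $\|\cdot\|_2$.
\end{lemma}

\begin{proof}
Put $q^\perp=1-q$, $\sigma=(q*q)/t$, and $h=1-\sigma=(q^\perp*q)/t=(q*q^\perp)/t$. Then $0\leq\sigma\leq1$ and $\Tr(\sigma q^\perp)=\Tr(hq)=\eps^2/t$. It follows that each of
$$hq,\qquad \sigma q^\perp,\qquad D=q^\perp\mu(q\otimes q),\qquad E=(q^\perp\otimes q)\mu^*q,\qquad q\mu(q\otimes q^\perp)$$
has 2-norm at most $\eps$. Note that $\mu E=t\,hq$. Since $q=q'$, we may define
$$J=(\mu\otimes1)(1\otimes q\otimes1)(1\otimes\mu^*)=(1\otimes\mu)(1\otimes q\otimes1)(\mu^*\otimes1),\qquad F=\mu(q^\perp\otimes q)J(q\otimes q).$$

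Start from $t\,h\mu(q\otimes q)=\mu(q^\perp\otimes q)(\mu\otimes1)(1\otimes\mu^*)(q\otimes q)$ and insert $q+q^\perp$ on the middle strand. This gives
$$t\,h\mu(q\otimes q)=F+\mu(q^\perp\mu\otimes1)(q\otimes E)=F+t\,\mu(q\otimes hq)-\mu(q\mu\otimes1)(q\otimes E).$$
Similarly,
$$t\,\mu(hq\otimes q)=\mu(1\otimes\mu)(E\otimes q)=F+\mu(1\otimes D)(E\otimes1).$$
By \eqref{mult}, the last terms in these two formulas have norms at most $\sqrt t\,\eps^2$ and $\eps^2$. Therefore
$$\|h\mu(q\otimes q)-\mu(hq\otimes q)-\mu(q\otimes hq)\|\leq2\eps^2 .$$
Both $\mu(hq\otimes hq)$ and $\sigma q^\perp D$ have norm at most $\eps^2$, so
$$\|\mu(\sigma q\otimes\sigma q)-\sigma q\mu(q\otimes q)\|\leq4\eps^2 .$$

Let $q_1$ be the support of $\sigma q\sigma$. It satisfies $q_1=q_1'$. Since $\|\sigma q-q\|\leq\eps<1/2$, we have $\Tr q_1=t$ and $q_1=\sigma qy$ with $\|y\|\leq2$. Hence
$$\df(q_1)=\|(1-q_1)\mu(q_1\otimes q_1)\|_2\leq16t\eps^2\leq\eps/2 .$$
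Also $\|q_1-q\|_2^2=2\|(1-q_1)hq\|_2^2\leq2\eps^2$. Iterating, we converge to a projection of defect zero within $2\sqrt2\,\eps$ of $q$.
\end{proof}

\begin{proposition}\label{large}
For all $\alpha,\eps>0$ there is $\eta>0$ with the following property. If $p=p'$ is a projection in $\PA_{2,+}$ with $\tr p\geq\alpha$ and $\df(p)^2\leq\eta\delta^4$, then there is a biprojection $b$ with $\tr((b-p)^2)\leq\eps$.
\end{proposition}

\begin{proof}
Implied constants depend only on $\alpha$. Put $s=\tr p$ and $a=\hat p/s$. Then $a=a^*=a'$, $\|a\|=1$ and $\Tr a^2=1/s$. Moreover
$$\Tr a^3=s^{-3}\delta^{-4}\Tr((p*p)p)\geq1/s-\eta/s^3 .$$
Let $q$ be the spectral projection of $a$ for $(1/2,1]$. Then $(a-q)^2\leq4a^2(1-a)$. So $\|a-q\|_2=O(\sqrt\eta)$ and $t=\Tr q=1/s+O(\sqrt\eta)$.

Define $g=g^*$ by $\hat g=sq$. Then $\|g\|=st=O(1)$ and $\tr((g-p)^2)=O(\eta)$. Consequently
$$\Tr((q*q)q)=s^{-3}\tr(g^3)=t^2+O(\sqrt\eta),$$
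that is, $\df(q)^2=O(\sqrt\eta)$. Lemma \ref{newton} gives a biprojection $q_\infty\in\PA_{2,-}$ close to $q$. Take $\hat b=q_\infty/t$.
\end{proof}

In the proof of Theorem \ref{main3} we work with a sequence of subfactors, whose index in the sequence is suppressed. We pass to subsequences freely.

\begin{definition}
The sequence $X\bar X$ is \emph{tight} if for every $\eta>0$ there is $L$ such that, eventually, some set $D$ satisfies $|D|\leq Ld(X)^2$ and $\lambda_{X\bar X}(D)\geq1-\eta$.
\end{definition}

By the Cauchy-Schwarz inequality, $\lambda_A(D)^2\leq n|D|/\delta^4$. So tightness implies that $n/\delta^2$ is bounded below. The converse holds after passing to intermediate subfactors.

\begin{proposition}\label{tight}
Suppose $n\geq\delta^2/K$ along a sequence. Along a subsequence, $X=X_0YX_2$, where $d(X_0)$ and $d(X_2)$ are bounded and both $Y\bar Y$ and $\bar YY$ are tight.
\end{proposition}

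\begin{proof}
Let $S_t=\{U:m_U\geq t\,d(U)\}$, and let $p_t=p_t'$ be the corresponding central projection of $\End(A)$. Then $|S_t|\leq\delta^2/t$. As $n/\delta^2=\sum_U\lambda_A(U)m_U/d(U)$, we also have $\tr p_t\geq1/K-t$.

Write $P_U$ for isotypic projections. Choose orthonormal isometries $x_i:U\to A$ and $y_j:V\to A$. By \eqref{mult}, the morphisms $\mu(x_i\otimes y_j)$ are orthogonal, of squared norm $d(U)d(V)$. Bessel's inequality in $\Hom(UV,A)$ gives
$$\Tr((P_U*P_V)P_W)\leq d(U)d(V)N_{UV}^Wm_W .$$
Summing over $U,V\in S_t$ and $W\notin S_s$, we get $\Tr((p_t*p_t)(1-p_s))\leq s|S_t|^2$. Since $p_t*p_t\leq\delta^2$, it follows that for $s<t$,
\begin{equation}\label{ruzsa}
\delta^{-4}\df(p_t)^2\leq s/t^2+\tr(p_s-p_t).
\end{equation}

We may assume that $\tr p_{1/j}$ has a limit $\alpha_j$ for every $j$. The $\alpha_j$ increase to some $\alpha\geq1/K$. Take $t=1/j$ and $s=t^3$ in \eqref{ruzsa}, and let $j$ tend to infinity slowly enough along the sequence. We obtain projections $p$ with $\tr p\to\alpha$ and $\delta^{-4}\df(p)^2\to0$. Proposition \ref{large} gives biprojections $b$ with $\tr((b-p)^2)\to0$. They yield $X=X_1X_2$ with $d(X_2)^2\to1/\alpha$. For fixed $j$,
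$$\lambda_{X_1\bar X_1}(S_{1/j})=\tr(bp_{1/j})/\tr b\longrightarrow\alpha_j/\alpha .$$
So $X_1\bar X_1$ is tight.

Now apply the same argument to $\bar X_1$. We get $X_1=X_0Y$ with $d(X_0)$ bounded and $\bar YY$ tight. Finally, $Y\bar Y$ is a summand of $\bar X_0(X_1\bar X_1)X_0$ of relative dimension $d(X_0)^{-4}$. If $\lambda_{X_1\bar X_1}(D)\geq1-\eta$, then $\lambda_{Y\bar Y}(\bar X_0DX_0)\geq1-d(X_0)^4\eta$. By \eqref{weight}, $Y\bar Y$ is tight.
\end{proof}

\section{Almost Periods}\label{per}
In this section $X$ is a simple object of $\cC$, and $Z$ carries a unitary half-braiding. For simple $Y$ and $a:Y\to ZY$, put
$$\rho(a)=(\id\otimes\tr_Y)(aa^*)\in\End(Z).$$
This positive morphism factors through an object of $\cC$, and $\Tr\rho(a)=\|a\|^2$. All traces below are traces of morphisms which factor in this way.

Let $a^\sharp:\bar YZ\to\bar Y$ be obtained from $a^*$ by bending both $Y$ strands. For simple $Y'$ and $b:Y'\to ZY'$, put $\Phi(a,b)=(a^\sharp\otimes1)(1\otimes b)\in\End(\bar YY')$. By isotopy, $(\tr_{\bar Y}\otimes\id)(a^{\sharp*}a^\sharp)=\rho(a)$. Therefore
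\begin{equation}\label{gram}
\tr(\Phi(a,b)^*\Phi(a,b))=\Tr(\rho(a)\rho(b)).
\end{equation}
For $a=v_Y^\xi$ we have $a^\sharp=(\xi^*\otimes1)c_{\bar Y}$. So $\Phi(a,a)$ acts as $\varphi_\xi(V)$ on each simple $V\subset\bar YY$.

\begin{lemma}\label{moment}
Suppose $\xi\in\Hom(1,Z)$ is a unit vector, $Y$ is simple, $R\geq2$, and $p\in\End(Z)$ is a projection with $\Tr p\leq R$. Put $t=\Tr(p\rho(v_Y^\xi))$. Then for all $k$,
$$M_k:=\sum_V\lambda_{\bar YY}(V)|\varphi_\xi(V)|^{2k}\geq t^{2k}(k+1)^{-R}.$$
\end{lemma}

\begin{proof}
Let $v_k:Y\to Z^kY$ be the morphism associated with $\xi^{\otimes k}$, and put $\rho_k=\rho(v_k)$. The coefficient of $\xi^{\otimes k}$ is $\varphi_\xi^k$, so $M_k=\Tr\rho_k^2$ by \eqref{gram}. We have $v_{k+1}=(1_Z\otimes v_k)v_1$. As $Y$ is simple, the left partial trace of $(p\otimes1)v_1v_1^*$ is the scalar $t$. So $B=p\otimes\rho_k$ satisfies $\Tr(\rho_{k+1}B)=tM_k$.

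Let $\beta_1,\beta_2,\ldots$ be the braid generators on the tensor powers of $Z$. They commute with the half-braiding, and they fix $\xi^{\otimes k}$ by naturality. Hence $\beta_i\rho_k=\rho_k=\rho_k\beta_i$ for $i<k$. Put $b_j=\beta_j\cdots\beta_1$ for $0\leq j\leq k$, with $b_0=1$. Then
$$\langle b_jB,\rho_{k+1}\rangle=tM_k,\qquad\|b_jB\|_2^2\leq RM_k .$$
For $i<j$ the braid relations give $b_i^{-1}b_j=b_j\beta_2^{-1}\cdots\beta_{i+1}^{-1}$. The generators $\beta_l$ with $l\geq2$ are absorbed by $B$. So
$$\langle b_jB,b_iB\rangle=\Tr(B\beta_1B)=\Tr(c_Z(p\otimes y)),$$
where $y\geq0$ is the partial trace of $\rho_k^2$ over its last $k-1$ factors.

We claim that $|\Tr(c_Z(p\otimes y))|\leq\Tr y=M_k$. It is enough to treat $y=uu^*$, where $u:U\to Z$ is an isometry and $U$ is simple. By naturality, the trace equals that of $(u^*p\otimes1)c_U(1\otimes u)\in\End(UU)$. Close one strand to the left and the other to the right. The result is
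$$R_U^*(1\otimes u^*p)\,c_{\bar U}^{-1}(u\otimes1)\bar R_U ,$$
where $R_U,\bar R_U$ are the two cups. Each cup has norm $d(U)^{1/2}$ and the other factors are contractions. This proves the claim.

The Cauchy-Schwarz inequality for $\rho_{k+1}$ and $\sum_jb_jB$ now gives
$$M_{k+1}\geq t^2\,\frac{k+1}{k+R}\,M_k .$$
Since $M_0=1$ and $(k+R)/(k+1)\leq((k+2)/(k+1))^{R-1}$, the lemma follows.
\end{proof}

\begin{proposition}\label{periods}
For all $K,L\geq1$ and $0<\eps<1$ there is $c>0$ with the following property. Suppose $n\geq\delta^2/K$, and some set $D$ satisfies $|D|\leq L\delta^2$ and $\lambda_{\bar XX}(D)\geq1-\eps/(4K)$. Then the element $\xi=X\bar X/\delta$ of the fusion algebra satisfies
$$\lambda_{X\bar X}\{V:\ell_\xi(V)^2\leq2\eps\}\geq c .$$
\end{proposition}

\begin{proof}
We use the regular half-braiding. Let $\zeta$ be the basis vector $\bar X$, so that $\xi=X\zeta/\delta$ and $1/K\leq\|\xi\|^2\leq1$. Put $v=v_{\bar X}^\xi$ and $\rho=\rho(v)$. Choose $R\geq2$ with $\sqrt{L/R}\leq\eps/(4K)$. Let $p$ be the spectral projection of $\rho$ for $[1/R,\infty)$, so that $\Tr p\leq R$. Put $a=((1-p)\otimes1)v$. Then $\|\rho(a)\|\leq1/R$.

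Since $v=(\id\otimes\tr_X)(v^\zeta_{\bar XX})$, we have
$$\|a\|^2=\sum_{Y'}\tr\big((a^*\otimes1_X)\,v^\zeta_{\bar XX}\,P_{Y'}\big),$$
where $P_{Y'}$ runs over the isotypic projections of $\bar XX$. The terms with $Y'\notin D$ contribute at most $\eps/(4K)$.

Fix $Y'$ and an isometry $w:Y'\to\bar XX$. Bending its $\bar X$ strand gives $\tilde w:XY'\to X$, with $\tilde w\tilde w^*=d(Y')/\delta$. Hence the term indexed by $Y'$ equals
$$d(Y')\delta^{-3}\Tr\big(\Phi(a,v^\zeta_{Y'})P_X\big),$$
where $P_X\in\End(XY')$ is the isotypic projection. By \eqref{gram}, $\|\Phi(a,v^\zeta_{Y'})\|_2^2\leq\delta d(Y')/R$. By Frobenius reciprocity, $\Tr P_X=\delta^3\lambda_{\bar XX}(Y')/d(Y')$. So the modulus of this term is at most $\delta^{-1}d(Y')(\lambda_{\bar XX}(Y')/R)^{1/2}$. The sum over $D$ is at most $\sqrt{L/R}$.

Thus $\|a\|^2\leq\eps/(2K)$. Lemma \ref{moment} applies to $\xi/\|\xi\|$ and $Y=\bar X$ with $t\geq1-\eps/2$. The function $\varphi_\xi/\|\xi\|^2$ takes values in $[0,1]$. The set where it is at least $1-\eps$ therefore has $\lambda_{X\bar X}$-measure at least
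$$(1-\eps/2)^{2k}(k+1)^{-R}-(1-\eps)^{2k}.$$
This is positive for a suitable $k=k(R,\eps)$.
\end{proof}

\section{Fusion Subcategories and Gradings}\label{fus}
\subsection{Construction of a fusion subcategory}
The almost periods of an approximate group need not generate a finite group. Here they generate a fusion category, because $X$ is a single simple object.

\begin{lemma}\label{triangle}
Suppose $V\subset X\bar X$ is simple, and $D,S$ are finite sets of simple objects with $\lambda_{XU}(D)\geq3/4$ for all $U\in S$. Then
$$\sum_{Y,Y'\in D}d(Y)d(Y')N_{VY'}^Y/d(V)\geq|S|/2 .$$
\end{lemma}

\begin{proof}
Fix an isometry $v:V\to X\bar X$. Inserting a normalized cup gives an isometry $v_U:V\to(XU)(\bar U\bar X)$. Define
$$\pi_U(Y,Y')=v_U^*(P_Y\otimes P_{\bar Y'})v_U\geq0 .$$
As $X$ is simple, the right partial trace of $P_Y\in\End(XU)$ is a scalar. So both marginals of the probability measure $\pi_U$ equal $\lambda_{XU}$. In particular, $\pi_U(D\times D)\geq1/2$ for $U\in S$. It remains to prove that
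\begin{equation}\label{sixj}
\sum_Ud(U)^2\pi_U(Y,Y')=d(Y)d(Y')N_{VY'}^Y/d(V).
\end{equation}

Bend $v^*$ to a morphism $\tilde v:\bar X\to\bar XV$. The left partial trace of $\tilde v\tilde v^*$ is $1_V$. So $\Psi(s)=(1\otimes s)(\tilde v\otimes1)$ defines an isometry
$$\Psi:\Hom(VY',Y)\to\Hom(\bar XY',\bar XY).$$
Form the tetrahedra with vertices $v,w,w',s$, where $w,w',s$ run over $\Tr$-orthonormal bases of $\Hom(Y,XU)$, $\Hom(Y',XU)$ and $\Hom(VY',Y)$. Let $\Theta_U$ be the sum of their squared moduli. Since $P_Y=d(Y)\sum_www^*$, we have
$$\pi_U(Y,Y')=\frac{d(Y)d(Y')}{d(U)d(V)}\,\Theta_U .$$
On the other hand, the part of $\Psi$ which factors through $U$ has squared Hilbert-Schmidt norm $d(U)\Theta_U$. So $\sum_Ud(U)\Theta_U=N_{VY'}^Y$, which is \eqref{sixj}.
\end{proof}

\begin{proposition}\label{gap}
Suppose $X\bar X$ and $\bar XX$ are tight. There is $C$ such that, along a subsequence, the category generated by $X\bar X$ contains a fusion subcategory $\cF$ with
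$$|\cF|\leq C\delta^2,\qquad\lambda_{X\bar X}(\cF)\geq1/C .$$
\end{proposition}

\begin{proof}
Fix $K$ with $n\geq\delta^2/K$. In the fusion algebra put
$$T=\bar XX/\delta^2,\qquad f_k=X(1-(1-T)^k),\qquad\alpha_k=\|X-f_k\|_2^2 .$$
Since $0\leq T\leq1$, we have $\|f_l-f_k\|_2^2\leq\alpha_k-\alpha_l$ for $l\geq k$. We may assume that each $\alpha_k$ converges along the sequence. Let $f=f_l$, where $l$ tends to infinity slowly enough that
\begin{equation}\label{plateau}
\lim_{k\to\infty}\limsup\|f-f_k\|_2=0 .
\end{equation}
The element $f$ has real coefficients and $\|f\|_2\leq1$. Its coefficient at $X$ is at least $\delta^2\tau(T^2)=n/\delta^2$, so $f(X)\geq1/(K\delta)$. Using $x(1-x)^{2l}\leq1/(2l)$ on $[0,1]$ and $\tau(T)=\delta^{-2}$, we get
\begin{equation}\label{small}
\|X-f\|\leq\delta/\sqrt{2l}=o(\delta),\qquad\|X\bar X-ff^*\|_2^2\leq2\delta^2/l=o(\delta^2).
\end{equation}

We can write $f_k=(X\bar X/\delta)g=g(\bar XX/\delta)$ with $\|g\|\leq k$. Apply Proposition \ref{periods} to $X$ and to $\bar X$, and use \eqref{plateau}. For each $\eps>0$ we obtain $c(\eps)>0$ such that, eventually, the sets
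$$S(\eps)=\{U\subset X\bar X:\ell_f(U)\leq\eps\},\qquad S'(\eps)=\{U\subset\bar XX:\ell'_f(U)\leq\eps\}$$
have measure at least $c(\eps)$ for $\lambda_{X\bar X}$ and $\lambda_{\bar XX}$ respectively. In particular, both have weight at least $c(\eps)\delta^2$.

\emph{The element $f$ is almost positive.} Write $f=f_+-f_-$ according to the signs of the coefficients. Put $\gamma=\sum_{U\in S'(\eps)}d(U)U/|S'(\eps)|$. Then $X\gamma$ has non-negative coefficients, and $\|\gamma\|_2^2\leq1/(c(\eps)\delta^2)$. So
$$\|f_-\|_2\leq\|f-f\gamma\|_2+\|f-X\|\,\|\gamma\|_2\leq\eps+o(1).$$
As $\eps$ is arbitrary, $\|f_-\|_2\to0$.

\emph{The function $\varphi_f$ is bounded below on the summands of $X\bar X$.} Let $D=\{Y:f(Y)\geq1/(2K\delta)\}$, and let $U\in S'(1/(4K))$. Keep only the terms with $Y=X$ in \eqref{dir}. They give
$$\delta^2(1-\lambda_{XU}(D))(2K\delta)^{-2}\leq(4K)^{-2},$$
so $\lambda_{XU}(D)\geq3/4$. By Lemma \ref{triangle}, every simple $V\subset X\bar X$ satisfies
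$$\varphi_f(V)\geq\varphi_{f_+}(V)-2\|f_-\|_2\geq\frac{c(1/(4K))}{8K^2}-o(1).$$
Hence there is a constant $\theta>0$ such that, eventually, $\varphi_f\geq3\theta$ on all summands of $X\bar X$.

\emph{The function $\varphi_f$ omits the interval $[\theta,2\theta]$.} Put $S=S(\theta/2)$. Suppose $\varphi_f(V)\in[\theta,2\theta]$. By \eqref{cont}, $\varphi_f$ takes values in $[\theta/2,5\theta/2]$ on $SV$. So no element of $SV$ is a summand of $X\bar X$. Now $\varphi_f$ is the density of $ff^*$, and \eqref{weight} gives
$$\|X\bar X-ff^*\|_2^2\geq|SV|\,\theta^2/4\geq c(\theta/2)\,\theta^2\delta^2/4 .$$
Eventually this contradicts \eqref{small}.

It follows from \eqref{cont} that the set $\Sigma=\{V:\varphi_f(V)>2\theta\}$ satisfies $S\Sigma\subset\Sigma$. It contains the unit, and $4\theta^2|\Sigma|\leq\|ff^*\|_2^2\leq\delta^2$. The set $S$ is closed under conjugation. So the subcategory $\cF$ generated by $S$ has all its simple objects in $\Sigma$, and $\lambda_{X\bar X}(\cF)\geq c(\theta/2)$.
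\end{proof}

\subsection{Construction of a grading}
Let $\cC$ be a fusion category of $\cN$-bimodules whose simple objects have dimension at most $K$. For a simple $\cN$-$\cN_1$ bimodule $W$, the summands of $\bar W\cC W$ form a fusion category $\cD$ of $\cN_1$-bimodules.

\begin{lemma}\label{invertible}
One can choose $\cN_1$ and $W$ so that $d(W)\leq K$ and $\cD$ has at least $c|\cC|$ invertible objects, where $c>0$ depends only on $K$.
\end{lemma}

\begin{proof}
Let $\nu(U)=d(U)^2/|\cC|$ and $\pi(V)=\nu\{U:V\subset U\bar U\}$. Then $\sum_V\pi(V)\leq K^2$. Fix $\eps$ with $2\eps+4\eps\log_2K=1/2$. By the pigeonhole principle there is $\theta\leq1$, bounded below, such that
$$\sum_{\theta'\leq\pi(V)<\theta}\pi(V)\leq\eps,\qquad\text{where }\theta'=\eps\theta/K^5 .$$
The set $\Pi=\{V:\pi(V)\geq\theta\}$ contains the unit and has at most $K^2/\theta$ elements.

Let $Y$ be a simple bimodule with left algebra $\cN$. Let $B_Y\subset Y\bar Y$ be the range of the biprojection generated by the $\Pi$-part of $Y\bar Y$. It gives a factorization $Y=W_YY_0$. Put $\kappa(Y)=d(Y_0)^2=d(Y)^2/d(B_Y)$, so that $\kappa(Y)=1$ or $\kappa(Y)\geq2$. Let $E_Y$ be the complement of $B_Y$ in $Y\bar Y$. It has no summand in $\Pi$.

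Choose $U,U'$ independently with law $\nu$. Call the pair \emph{good} if $UE_{U'}\bar U$ has no summand in $\Pi$. Equivalently, $E_{U'}$ has no summand in the set $\bar U\Pi U$, which has at most $K^5/\theta$ elements. Treating summands with $\pi\geq\theta'$ and with $\pi<\theta'$ separately, we see that the pair is bad with probability at most $2\eps$.

For a good pair, let $Y$ be a simple summand of $UW_{U'}$. Then $(YU'_0)\overline{(YU'_0)}$ is the sum of $Y\bar Y$ and a summand of $UE_{U'}\bar U$. So $YU'_0$ is simple and $B_{YU'_0}=B_Y$. Therefore
$$\kappa(YU'_0)=\kappa(Y)\kappa(U').$$
A simple summand $U''$ of $UU'$, chosen with law $\lambda_{UU'}$, again has law $\nu$. So $\log_2\kappa(U'')-\log_2\kappa(U')$ has mean zero. This variable is at least $-2\log_2K$ always, and it equals $\log_2\kappa(Y)$ on good pairs. Hence, with probability at least $1/2$, the pair is good and $\kappa(Y)=1$.

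Fix $U'$ for which this has conditional probability at least $1/2$, and put $W=W_{U'}$. Each $Y$ comes from at most $K^3$ objects $U$. So there are at least $|\cC|/(2K^5)$ distinct simple $Y\subset\cC W$ with $Y\bar Y=B_Y$. The object $B_Y$ has dimension at most $K^4$, and its summands lie in a bounded power of $\Pi$. There are thus boundedly many possibilities for it. For each of them, the multiplication lies in a bounded ball of a space of bounded dimension. So we can find $c|\cC|$ of the $Y$'s such that any two of them, $Y_1$ and $Y_2$, admit a unitary $u:Y_1\bar Y_1\to Y_2\bar Y_2$ with
$$\|\mu_2(u\otimes u)-u\mu_1\|_2\leq1/10 .$$

Put $d=d(Y_1)=d(Y_2)$. Let $x\in\End(\bar Y_2Y_1)$ be the one click rotation of $u/d$, so that $\|x\|_2=1$. Then $x^2$ is the rotation of $d^{-3}\mu_2(u\otimes u)\mu_1^*$. Since $\mu_1\mu_1^*=d^2$, we get $\|x^2-x\|_2\leq1/10$. Hence $\|x\|\geq\|x^2\|_2\geq9/10$. Some simple $g\subset\bar Y_2Y_1$ therefore has $d(g)\leq(10/9)^2<\sqrt2$. It is invertible and $Y_1\cong Y_2g$. Fixing $Y_2$ and varying $Y_1$ gives the required invertible objects.
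\end{proof}

The adjoint subcategory $\cD_{ad}$ is generated by the objects $Y\bar Y$ with $Y$ simple. It is the trivial component of a faithful group grading of $\cD$, all of whose components have the same weight \cite{GN}.

\begin{lemma}\label{adjoint}
For $\cD$ as in Lemma \ref{invertible}, $|\cD_{ad}|$ is bounded in terms of $K$.
\end{lemma}

\begin{proof}
The simple objects of $\cD$ have bounded dimension, and there are at most $K^3|\cC|$ of them. So the group $G$ of invertible objects, acting on the right, has bounded stabilizers and boundedly many orbits. Hence the set $\Omega$ of summands of all $Y\bar Y$ has bounded cardinality. It contains the unit and is closed under conjugation. Put $\cF=\cD_{ad}$.

Suppose a group $\Gamma$ of invertible objects of $\cF$ has $t$ orbits on $\Irr\cF$. We can choose representatives $Y_1=1,\ldots,Y_t$ in $\Omega^{t-1}$. The set
$$S=\{\gamma\in\Gamma:Y_i\gamma\subset VY_j\text{ for some }i,j\text{ and }V\in\Omega\}$$
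lies in $\Omega^{2t-1}$, contains the stabilizers of the $Y_i$, and generates $\Gamma$.

First take $\Gamma=G\cap\cF$, for which $t$ is bounded. It acts by conjugation on the bounded set $\Omega^{2t}$. The kernel commutes with $S$ and with the $Y_i$, hence with every simple object of $\cF$ up to isomorphism. Replace $\Gamma$ by this kernel, and update $t$, $Y_i$ and $S$. Now $\Gamma$ is abelian, and $t$ and the cardinality of $S$ are still bounded. It suffices to bound the order of $\Gamma$.

If the order is too large, the pigeonhole principle gives a character $\chi\neq1$ with $|\arg\chi|\leq1/(2t)$ on $S$. It is trivial on the stabilizers, so $f(Y_i\gamma)=\chi(\gamma)$ is well defined. If $V\in\Omega^k$, $k\leq2t$ and $Y'\subset VY$, then $|\arg(f(Y')/f(Y))|\leq k/(2t)$.

Let $E$ have all its summands in $\Omega^{2t}$. Let $x_E^Y\in\End(EY)$ act on the $Y'$-isotypic part as $\arg(f(Y')/f(Y))$, and put
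$$D_E=|\cF|^{-1}\sum_{Y\in\Irr\cF}d(Y)^2(\id\otimes\tr_Y)(x_E^Y)\in\End(E).$$
This is natural in $E$, and it is a real number when $E$ is simple. Suppose $U\in\Omega^k$, $V\in\Omega^l$ and $k+l\leq2t$. The arguments add, so
$$x_{UV}^Y=1\otimes x_V^Y+\sum_{Y',w}(1\otimes w)x_U^{Y'}(1\otimes w^*),$$
where $w$ runs over orthonormal isometries $Y'\to VY$. After bending the $V$ strand, the sum over $Y$ and $w$ resolves the identity of $\bar VY'$. This gives
$$\sum_{Y,w}d(Y)(\id\otimes\Tr_Y)\big((1\otimes w)x_U^{Y'}(1\otimes w^*)\big)=d(Y')(\id\otimes\Tr_{Y'})(x_U^{Y'})\otimes1_V .$$
Hence $D_{UV}=D_U\otimes1+1\otimes D_V$. In other words, $D_{V'}=D_U+D_V$ for \emph{every} simple $V'\subset UV$.

Let $Y\in\cD$ be simple, and choose $V\subset Y\bar Y$ with $|D_V|$ maximal. By \eqref{mult}, some summand $V'$ of $VV$ lies in $Y\bar Y$, and $D_{V'}=2D_V$. So $D$ vanishes on $\Omega$, and then on $S\subset\Omega^{2t-1}$. But $D_\gamma=\arg\chi(\gamma)$ for $\gamma\in S$, because $\gamma Y\cong Y\gamma$. Thus $\chi=1$, a contradiction.
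\end{proof}

\section{Classifications}\label{cla}
We begin with the finiteness theorem.

\begin{proof}[Proof of Theorem \ref{main3}]
Suppose that no constant works for some $K$. Choose a sequence of subfactors whose $i$-th term satisfies the hypothesis and fails the conclusion for $C=i$. By Proposition \ref{tight}, along a subsequence $X=X_0YX_2$, with $d(X_0),d(X_2)$ bounded and $Y\bar Y,\bar YY$ tight. Proposition \ref{gap} gives fusion categories $\cF$ with $|\cF|\leq C_1d(Y)^2$ and $\lambda_{Y\bar Y}(\cF)\geq1/C_1$.

The $\cF$-part of $Y\bar Y$ defines a factorization $Y=Y_1Y_2$ with $d(Y_2)^2\leq C_1$. The subfactor of $Y_1$ has finite depth, and its global index is at most $|\cF|\leq C_1^2d(Y_1)^2$. So $X=X_0Y_1(Y_2X_2)$ satisfies the conclusion with a fixed constant. This is a contradiction.

For the converse, the 2-box space of $\cP\subset\cQ$ embeds in $\PA_2$. By the Cauchy-Schwarz inequality, its dimension is at least $[\cQ:\cP]^2$ divided by the global index. This is at least $[\cQ:\cP]/C\geq[\cM:\cN]/C^3$.
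\end{proof}

\begin{proposition}\label{subdegree}
Suppose all simple summands of $A$ have dimension at most $K$. Then there are intermediate subfactors $\cP\subset\cQ$, with $[\cP:\cN]$ and $[\cM:\cQ]$ bounded, whose planar algebra is $\PA^{H\subset G}$ with $|H|$ bounded.
\end{proposition}

\begin{proof}
We have $\delta^2\leq Kn$, so Theorem \ref{main3} applies. Removing pieces of bounded index changes the dimensions of the summands by bounded factors. So we may assume that $A$ generates a fusion category $\cC$ with $|\cC|\leq C\delta^2$.

Consider a shortest path $Y_0=1,Y_1,\ldots,Y_k$ to a simple object of $\cC$, where $Y_{j+1}\subset AY_j$. The sets of summands of $AY_0,AY_3,AY_6,\ldots$ are disjoint. Each has weight at least $\delta^2$, by \eqref{weight}. So $k\leq3C$, and all simple objects of $\cC$ have bounded dimension.

Take $W$ and $\cD$ from Lemmas \ref{invertible} and \ref{adjoint}. The degrees occurring in $\bar WW$ form a bounded subgroup of the grading group, by \eqref{mult}. Let $\cD_0$ be the sum of the corresponding components. The summands of $W\cD_0\bar W$ form a subcategory $\cF\subset\cC$ of bounded weight. The $\cF$-part of $A$ defines a factorization $X=X_1Y$, and an intermediate subfactor $\cP$ with $[\cP:\cN]=d(X_1)^2$ bounded.

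Let $W_1$ be a simple summand of $\bar X_1W$. Then $X_1W_1\subset W\cD_0$, and $\bar W_1W_1$ lies in $\cD_0$. Suppose $V\subset Y\bar Y$ is simple and $\bar W_1VW_1$ has a summand in $\cD_0$. Then $X_1V\bar X_1\subset A$ lies in $\cF$. It is therefore contained in $X_1\bar X_1$, and $V$ is the unit. So the $\cD_0$-part of $\bar W_1Y\bar YW_1$ is exactly $\bar W_1W_1$. In particular, $\bar W_1Y$ is simple.

After an amplification we thus have an irreducible inclusion $\cN_1\subset\cP\subset\cM$, with $L^2(\cP)=\bar W_1W_1$ and $L^2(\cM)=\bar W_1Y\bar YW_1$. The grading of $\cD$ makes $\cM=\bigoplus_g\cM_g$ a graded $*$-algebra, whose trivial component is a factor $\cM_e\subset\cP$. Each non-zero $\cM_g$ is an $\cM_e$-bimodule with $\cM_g\cM_g^*\subset\cM_e$ and $\cM_g^*\cM_g\subset\cM_e$. As $\cM_e$ is a II$_1$ factor, a maximal partial isometry in $\cM_g$ is unitary. So $\cM$ is the crossed product of $\cM_e$ by an outer cocycle action of a finite group $G$, and the cocycle can be removed \cite{Sut}. By the Galois correspondence, $\cP=\cM_e\rtimes H$ for a subgroup $H$. Finally, $|H|\leq d(W_1)^2$.
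\end{proof}

Next we bring in the rank.

\begin{lemma}\label{rankbound}
Suppose $\PA$ has rank at most $r$. Then $\PA_{2,+}$ and $\PA_{2,-}$ each contain a biprojection of trace at least $n/(2r^4)$ whose minimal subprojections have bounded trace.
\end{lemma}

\begin{proof}
By a \emph{type} we mean an isomorphism class of simple summands of $A$. By \eqref{rank}, there are at least $n/r$ types. Let $q$ be a minimal projection of maximal trace $D$, of type $U_0$. Let $p$ be a minimal projection of type $U$. Then $y=(p*q)/d(U)$ satisfies $0\leq y\leq1$ and $\Tr y=D$. By \eqref{rank}, its support is a sum of at most $r$ minimal projections. We draw two consequences.

\emph{There are many small types on the dual side.} Some type in $UU_0$ has dimension at least $D/r$, and a given type arises in this way from at most $r$ types $U$. So at least $n/r^2$ types have dimension at least $D/r$. If $p$ has such a type, then
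$$\|(q*p)/D\|_2^2\geq\frac{(\Tr p)^2}{rD}\geq\frac{\|p\|_2^2}{r^2}.$$
Hence the operator $x\mapsto(q*x)/D$ has squared Hilbert-Schmidt norm at least $n/r^4$. Under the Fourier transform, it becomes multiplication by $a=\hat q/\tr q$. Here $\|a\|=1$ and $\Tr(a^*a)=\delta^2/D\leq n$. Let $a_V$ be the matrix blocks of $a$, indexed by the types $V$ of $\bar XX$, with multiplicities $m_V$. Then
$$\sum_Vm_V\|a_V\|_{HS}^2\geq n/r^4,\qquad\sum_Vd(V)\|a_V\|_{HS}^2\leq n .$$
The types with $d(V)>2r^5$ contribute at most $n/(2r^4)$ to the first sum. So the other types satisfy $\sum m_V^2\geq n/(2r^4)$. By symmetry, the same holds for $A$. Let $b\in\PA_{2,+}$ be the biprojection generated by the types of $A$ of dimension at most $2r^5$. Then $\Tr b\geq n/(2r^4)$.

\emph{The dimensions lie in at most $r$ intervals.} Let $\Sigma$ be the set of types in $U_0\bar U_0$. Then $\sum_{V\in\Sigma}m_V\leq r$, and $q*q'\leq D\sum_{V\in\Sigma}P_V$. We have
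$$D/r\leq\Tr y^2=d(U)^{-2}\Tr((p'*p)(q*q')).$$
So some $V\in\Sigma$ satisfies $\Tr((p'*p)P_V)\geq m_Vd(U)^2/r^2$. As $p'*p\leq d(U)$, this gives $d(U)\leq r^2d(V)$. Also $V\subset\bar UU$, so $d(V)\leq d(U)^2$. Thus every type $U$ has its dimension in one of the intervals
$$[\,d(V)^{1/2},\,r^2d(V)\,],\qquad V\in\Sigma .$$

Every type under $b$ is reached from the unit by a chain of types, each contained in the product of the previous one with a type of dimension at most $2r^5$. If the dimensions so far are at most $x$, then the next interval entered by the chain ends below $r^2(2r^5x)^2$. A new interval is entered at most $r$ times. So all types under $b$ have bounded dimension. The argument for $\PA_{2,-}$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $b\in\PA_{2,+}$ be given by Lemma \ref{rankbound}, and let $\cN\subset\cQ_1$ be the corresponding subfactor. Apply Proposition \ref{subdegree} to it. We obtain $\cP\subset\cQ\subset\cQ_1$ satisfying (1) and (2), with $[\cQ_1:\cQ]$ bounded. Let $b_0\leq b$ be the biprojection of $\cQ$, and write $X=X_1X_2$ accordingly. Then $n/\Tr b_0$ is bounded, and the types under $b_0$ have bounded dimension and multiplicity. So there are at least $cn$ of them, where $c>0$ depends only on $r$.

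Let $v$ be a non-zero projection in $\End(X_2\bar X_2)$, and put $e_v=1_{X_1}\otimes v\otimes1_{\bar X_1}\in\PA_{2,+}$. Then $b_0*e_v$ is a multiple of $e_v$. Fix a minimal projection $q\leq e_v$. For each minimal $p\leq b_0$, the non-zero element $p*q$ is supported under $e_v$. By \eqref{rank}, a given type occurs in $p*q$ for at most $r$ types of $p$. So $e_v$ contains at least $cn/r$ types.

Orthogonal projections $v$ give orthogonal projections $e_v$, and the identity of $\PA_{2,+}$ is a sum of at most $n$ minimal projections. So the identity of $\End(X_2\bar X_2)$ is a sum of at most $r/c$ minimal projections. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
First consider $\PA^{H\subset V\rtimes H}$ with $V$ faithful and irreducible. Its depth 2 vertices are the non-zero $H$-orbits on $V$. The number of length 2 paths between orbits $O$ and $O'$ is the number of $H$-orbits on $O\times O'$. It is at most $|H|$, with equality if $O$ and $O'$ are regular. The dual graph is described in the same way by the dual module. If $p>|H|$, then $V$ is not the union of the fixed subspaces of the non-trivial elements of $H$. So there is a regular orbit, and the rank equals $|H|$. Since $n\leq|V|\leq p^{|H|}$, the condition $p>|H|$ holds when $|H|$ is bounded and $n$ is large.

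Now suppose $\PA$ has rank $r$, has no non-trivial biprojection, and $n$ is large. Two of the three inclusions in Theorem \ref{main1} are trivial, and only the middle one can have a large 2-box space. So $\PA\cong\PA^{H\subset G}$ with $|H|$ bounded. Dividing by the core of $H$, we may assume that $G$ acts faithfully and primitively on $G/H$.

The biprojection in $\PA_{2,-}$ given by Lemma \ref{rankbound} must be the identity. So all irreducible constituents of $\mathbb C[G/H]$ have bounded degree. A non-trivial constituent is faithful. Otherwise its kernel would be transitive, and its $H$-fixed vectors would be fixed by $G$. By Jordan's theorem, $G$ has an abelian normal subgroup $V$ of bounded index. Since $|G|\geq n$, this subgroup is non-trivial. In a primitive group such a subgroup is regular and elementary abelian, and it is a faithful irreducible module for the point stabilizer. Thus $G=V\rtimes H$, and $|H|=r$ by the first paragraph.
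\end{proof}

\end{document}
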